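\documentclass[11pt,a4paper]{article}
\usepackage[margin=25mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype,amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\N}{\mathbb Z_{\ge 0}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}
\title{Uniquely presented cyclotomic numerical semigroups\\[2pt]
are complete intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ciolan, Garc\'ia-S\'anchez and Moree conjectured that cyclotomic numerical
semigroups are complete intersections. We prove this, in every embedding
dimension, for uniquely presented semigroups. More generally, it holds
when each Betti element has at most three factorizations, and when the
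Betti elements form a forest. The main step is an inequality valid for
every numerical semigroup. If there are \(e\) generators \(n_i\) and \(g\)
gaps with sum \(\Sigma\), then the degrees \(b_j\) of any \(e-1\)
independent relations satisfy
\(\sum b_j^2\ge\sum n_i^2-1+24\bigl(\Sigma-\binom g2\bigr)\), with
equality exactly when these relations generate the defining ideal.
We obtain it by averaging a function on a torus. In the cases above,
the multiplicities of the roots of unity force the opposite inequality.
\end{abstract}

\section{The question in arbitrary embedding dimension}\label{sec:main}
Fix \(e\ge2\) and a numerical semigroup \(S\) with minimal generators
\(n_1,\ldots,n_e\). Its Hilbert series, semigroup polynomial and Hilbert
numerator are
\[
 H_S(t)=\sum_{s\in S}t^s,\qquad P_S(t)=(1-t)H_S(t),\qquad
 K(t)=H_S(t)\prod_{i=1}^e(1-t^{n_i}).
\]
The last two are integer polynomials with constant term \(1\), and
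\(P_S(1)=1\). The semigroup is \emph{cyclotomic} when the roots of
\(P_S\), or equivalently those of \(K\), are all roots of unity.

For \(u\in\RR^e\) put \(\deg u=\sum u_in_i\). A \emph{factorization} of
\(s\in S\) is a vector in \(\N^e\) of degree \(s\). Grade
\(R=\Q[x_1,\ldots,x_e]\) by \(\deg x_i=n_i\), and write
\(\Q[S]=R/I_S\), where \(x_i\) maps to \(t^{n_i}\). A \emph{relation} is
a binomial \(x^u-x^v\) formed from two different factorizations of one
element. Relations are \emph{independent} if their vectors \(u-v\) are
linearly independent.

Choose relations \(f_1,\ldots,f_r\) that generate \(I_S\) minimally.
Their degrees \(d_1,\ldots,d_r\) are the \emph{Betti elements} of \(S\),
and we set \(\beta_n=\#\{j:d_j=n\}\). Their vectors generate the lattice
\(L=\{u\in\Z^e:\deg u=0\}\), so some \(e-1\) of them are independent.
The semigroup is a \emph{complete intersection} if \(r=e-1\). For
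integers \(a,b\) we write \(a\le_S b\) when \(b-a\in S\).

\begin{theorem}\label{thm:main}
Suppose that each Betti element \(b\) of \(S\) has at least one of the
following properties.
\begin{enumerate}
\item[\textup{(a)}] It has at most three factorizations.
\item[\textup{(b)}] The Betti elements \(b'\le_S b\) are totally ordered
by \(\le_S\).
\end{enumerate}
Then \(S\) is cyclotomic if and only if it is a complete intersection.
\end{theorem}

A semigroup is \emph{uniquely presented} if the \(f_j\) are determined up
to order and sign. Each Betti element then has exactly two
factorizations \cite{GO}, so the theorem applies. It also applies
whenever distinct Betti elements are incomparable.

Theorem~\ref{thm:main} comes from a criterion that assumes nothing about
the shape of the presentation. There are unique integers \(\eps_n\) with
\begin{equation}\label{eq:eps}
 K(t)=\prod_{n\ge1}(1-t^n)^{\eps_n}
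\end{equation}
as formal power series. The criterion involves only those \(\eps_n\)
whose index divides one of \(e-1\) relation degrees.

\begin{theorem}\label{thm:criterion}
Let \(S\) be cyclotomic, and let \(g_1,\ldots,g_{e-1}\) be independent
relations of degrees \(b_1,\ldots,b_{e-1}\). Suppose that
\(\eps_n\ge\#\{j:b_j=n\}\) for every positive integer \(n\) dividing one
of the \(b_j\). Then \(I_S=(g_1,\ldots,g_{e-1})\).
\end{theorem}

That every cyclotomic numerical semigroup is a complete intersection is
a conjecture of Ciolan, Garc\'ia-S\'anchez and Moree
\cite[Conjecture~1]{CGM}, discussed also in \cite[\S7]{MS}. They proved
it for \(e\le3\). Xing \cite{Xing} and Niederdrenk \cite{Niederdrenk}
independently settled \(e=4\) by computing power sums of the roots of
\(K\) from Bresinsky's presentation \cite{Bresinsky}. Niederdrenk
concludes by bounding a sum of squared degrees with Bessel's inequality.
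Bresinsky's five relation degrees are pairwise incomparable
\cite[\S3]{Xing}, and cyclotomic semigroups are symmetric
\cite[Theorem~1]{CGM}, so Theorem~\ref{thm:main} contains the case
\(e=4\).

For unrestricted \(e\), the closest earlier result is due to Ciolan,
Garc\'ia-S\'anchez, Herrera-Poyatos and Moree \cite{CGHM}. They prove
the conjecture when both the Betti elements and the set
\(\{n:\eps_n\ne0\}\) form forests under \(\le_S\). Their second
assumption concerns the exponents in all degrees, and
Theorem~\ref{thm:main} removes it. We do not prove the full conjecture.
Section~\ref{sec:further} describes the case that remains.

Our proof bounds a single invariant \(\sigma(S)\) from both sides. The
upper bound, Theorem~\ref{thm:variance}, holds for all numerical
semigroups. It is a second-moment counterpart of the bound on the
conductor by relation degrees that goes back to Herzog and Kunz
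\cite{HK}. We prove it by averaging in one direction at a time, as in
the standard proof of the Efron--Stein inequality \cite{ES}. Each step
is a continuous version of passing from a partition to a core, and is
modelled on results of Olsson and Stanton on simultaneous cores
\cite{Olsson,OS}. None of these results is needed below.

\section{The second moment of the Hilbert numerator}\label{sec:moment}
In this section and the next, \(S\) need not be cyclotomic. Put
\(\phi(z)=(1-\exp(-z))/z\), the Laplace transform of the uniform
distribution on \([0,1]\). The function
\begin{equation}\label{eq:G}
 G(z)=\frac{K(\exp(-z))}{n_1\cdots n_e\,z^{e-1}}
     =\frac{P_S(\exp(-z))}{\phi(z)}\prod_{i=1}^e\phi(n_iz)
\end{equation}
is analytic at zero with \(G(0)=1\). Define
\(\sigma(S)=12\,(\log G)''(0)\). If \(S\) has \(g\) gaps with sum
\(\Sigma\), then
\[
 \log\phi(z)=-\frac z2+\frac{z^2}{24}+O(z^3),\qquad
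 \log P_S(\exp(-z))=-gz+\Bigl(\Sigma-\binom g2\Bigr)z^2+O(z^3),
\]
and therefore
\begin{equation}\label{eq:gaps}
 \sigma(S)=\sum_{i=1}^e n_i^2-1+24\Bigl(\Sigma-\binom g2\Bigr).
\end{equation}
When only finitely many exponents in \eqref{eq:eps} are nonzero, \(G\)
is a constant times a power of \(z\) times \(\prod\phi(nz)^{\eps_n}\).
Since \(G(0)=1\), it equals this product. In that case
\begin{equation}\label{eq:sigma}
 \sigma(S)=\sum_{n\ge1}\eps_n n^2 .
\end{equation}

We now interpret \(\sigma(S)/12\) as a variance. Let
\(V=\{y\in\RR^e:\deg y=0\}\), and give the torus \(T=V/L\) its Haar
probability measure. Call a closed set \(X\subset\RR^e\)
\emph{admissible} if
\[
 X+L=X,\qquad X+\RR_{\ge0}^e=X,
\]
and if, for some constant \(C\), it contains every point of degree
greater than \(C\) and no point of degree less than \(-C\). For a vector
\(p\in\RR_{\ge0}^e\) of degree one, the \emph{height} of \(X\) in the
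direction \(p\) is
\[
 h(y)=\min\{a\in\RR: y+ap\in X\}\qquad(y\in V).
\]
This is a bounded lower semicontinuous function on \(T\), and
\(h(y)\le a\) exactly when \(y+ap\in X\). Replacing \(p\) by another
direction \(p'\) translates the set \(\{h\le a\}\) by \(a(p-p')\in V\).
Hence the distribution of \(h\) does not depend on \(p\). We denote this
probability measure on \(\RR\) by \(\nu_X\).

With integer parts taken coordinatewise, set
\[
 X_S=\{x\in\RR^e:\deg\lfloor x\rfloor\in S\}=L+\RR_{\ge0}^e .
\]
This set is closed, because \(\lfloor x'\rfloor\le\lfloor x\rfloor\) in
every coordinate for all \(x'\) near \(x\). It is admissible because
\(S\) has finitely many gaps.

\begin{lemma}\label{lem:laplace}
The measure \(\nu_{X_S}\) has Laplace transform \(G\). In particular its
variance is \(\sigma(S)/12\).
\end{lemma}
\begin{proof}
For \(z>0\) we integrate \(\exp(-z\deg x)\) over \(X_S/L\) in two ways.
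This quotient is a disjoint union of half-open unit cubes, one for each
element of \(S\). The integral is therefore
\[
 H_S(\exp(-z))\prod_{i=1}^e\phi(n_iz)=\frac{G(z)}z .
\]
In the coordinates \(x=y+ap\), integration over \(a\ge h(y)\) gives
instead \(cz^{-1}\int_T\exp(-zh(y))\,dy\), where \(c>0\) does not depend
on \(z\). Letting \(z\) tend to zero shows that \(c=1\). The variance is
the second derivative at zero of the logarithm of the Laplace transform.
\end{proof}

\section{Averaging along a relation}\label{sec:average}
The vector of a relation traces a closed circle in \(T\). Since the
direction \(p\) is at our disposal, we can make the height vary slowly
along that circle. The following elementary bound then applies.

\begin{lemma}\label{lem:circle}
Let \(b>0\), and let \(\varphi:\RR/\Z\to\RR\) be Lipschitz with constant
\(2b\). Then \(\Var\varphi\le b^2/12\). If equality holds, the values of
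\(\varphi\) are uniformly distributed on an interval of length \(b\).
\end{lemma}
\begin{proof}
Suppose that \(\min\varphi\le\alpha<\alpha'\le\max\varphi\). Two arcs
join a minimum point to a maximum point, and each contains an interval
of length at least \((\alpha'-\alpha)/(2b)\) on which
\(\alpha<\varphi<\alpha'\). So the set \(\{\alpha<\varphi<\alpha'\}\)
has measure at least \((\alpha'-\alpha)/b\).

Let \(q\) be a nondecreasing function on \((0,1)\) with the same
distribution as \(\varphi\). For \(\theta<\theta'\), the set
\(\{q(\theta)<q<q(\theta')\}\) lies in \((\theta,\theta')\). It follows
that \(q(\theta')-q(\theta)\le b(\theta'-\theta)\), and
\[
 \Var\varphi=\frac12\int_0^1\!\!\int_0^1
   \bigl(q(\theta')-q(\theta)\bigr)^2\,d\theta\,d\theta'
 \le\frac{b^2}2\int_0^1\!\!\int_0^1(\theta'-\theta)^2\,d\theta\,d\theta'
 =\frac{b^2}{12}.
\]
As \(q\) is continuous, equality makes it affine with slope \(b\).
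\end{proof}

\begin{lemma}\label{lem:step}
Let \(X\) be admissible and invariant under translation by a subspace
\(V'\subset V\). Let \(x^u-x^v\) be a relation of degree \(b\), and put
\(\lambda=u-v\). There is an admissible set \(X'\), invariant under
\(V'+\RR\lambda\), such that
\[
 \Var\nu_X\le\Var\nu_{X'}+\frac{b^2}{12}.
\]
If equality holds, \(\nu_X\) is the convolution of \(\nu_{X'}\) with the
uniform distribution on \([-b/2,b/2]\).
\end{lemma}
\begin{proof}
Let \(h\) be the height of \(X\) in the direction \(p=(u+v)/(2b)\). The
condition \(X+\RR_{\ge0}^e=X\) is equivalent to
\begin{equation}\label{eq:monotone}
 h\bigl(y+w-(\deg w)p\bigr)\le h(y)+\deg w
 \qquad(y\in V,\ w\in\RR_{\ge0}^e).
\end{equation}
For \(\tau\ge0\), the choices \(w=2\tau u\) and \(w=2\tau v\) give
\(h(y\pm\tau\lambda)\le h(y)+2b\tau\). Thus
\(\tau\mapsto h(y+\tau\lambda)\) is Lipschitz with constant \(2b\). It
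has period one because \(\lambda\in L\). Define
\[
 \bar h(y)=\int_0^1h(y+\tau\lambda)\,d\tau,\qquad
 X'=\{y+ap: y\in V,\ a\ge\bar h(y)\}.
\]
The function \(\bar h\) is bounded, is invariant under \(L\) and
\(V'+\RR\lambda\), and inherits \eqref{eq:monotone}. It is lower
semicontinuous by Fatou's lemma. Hence \(X'\) is admissible, has the
required invariance, and has height \(\bar h\).

Choose \(y\in T\) and \(\tau\in\RR/\Z\) uniformly and independently.
Then \(y+\tau\lambda\) is uniform on \(T\), so \(h(y+\tau\lambda)\) has
distribution \(\nu_X\). Given \(y\), its mean is \(\bar h(y)\), and its
variance is at most \(b^2/12\) by Lemma~\ref{lem:circle}. The law of
total variance gives the inequality. In the case of equality, the
conditional variance is \(b^2/12\) for almost every \(y\). The difference
\(h(y+\tau\lambda)-\bar h(y)\) is then uniform on \([-b/2,b/2]\) for
almost every \(y\), and so is independent of \(\bar h(y)\).
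\end{proof}

\begin{theorem}\label{thm:variance}
In any numerical semigroup with \(e\) minimal generators, the degrees
\(b_1,\ldots,b_{e-1}\) of independent relations \(g_1,\ldots,g_{e-1}\)
satisfy
\[
 \sigma(S)\le\sum_{j=1}^{e-1}b_j^2 .
\]
Equality holds if and only if \(I_S=(g_1,\ldots,g_{e-1})\).
\end{theorem}
\begin{proof}
Let \(\lambda_j\) be the vector of \(g_j\). Start from \(X_S\) and apply
Lemma~\ref{lem:step} to \(g_1,\ldots,g_{e-1}\) in turn. The \(\lambda_j\)
span \(V\), so the last set has constant height and its measure is a
point mass. Adding the \(e-1\) inequalities and using
Lemma~\ref{lem:laplace} gives the bound.

Suppose that equality holds. It then holds at every step, and taking
Laplace transforms gives \(G(z)=\exp(-cz)\prod_j\phi(b_jz)\) for a real
constant \(c\). By \eqref{eq:G}, on \(0<t<1\) the polynomial \(K(t)\) is
a constant multiple of \(t^c\prod_j(1-t^{b_j})\). Since \(K(0)=1\),
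\begin{equation}\label{eq:product}
 K(t)=\prod_{j=1}^{e-1}(1-t^{b_j}).
\end{equation}

Choose a monomial \(m_s\) of degree \(s\) for each \(s\in S\), and
consider the polynomials
\[
 m_s\,g_1^{\alpha_1}\cdots g_{e-1}^{\alpha_{e-1}}
 \qquad(s\in S,\ \alpha\in\N^{e-1}).
\]
Their degrees are counted by \(H_S(t)/\prod_j(1-t^{b_j})\), which by
\eqref{eq:product} is the Hilbert series of \(R\). Those of a fixed
degree have distinct exponents \(\alpha\). After the substitution
\(x_i=1+y_i\), the part of lowest order in the \(y_i\) of such a
polynomial is \(\prod_j(\lambda_j\cdot y)^{\alpha_j}\). These parts are
distinct monomials in independent linear forms, so they are linearly
independent. The displayed polynomials are therefore a basis of \(R\).
In particular the \(m_s\) span \(R/(g_1,\ldots,g_{e-1})\), and the
surjection from this ring to \(\Q[S]\) is injective.

Conversely, the ideal \(I_S\) has height \(e-1\). If the \(g_j\) generate
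it, they are a regular sequence, and \eqref{eq:product} holds. Equality
then follows from \eqref{eq:sigma}.
\end{proof}

\section{Sums of exponents over divisors}\label{sec:lower}
If \(S\) is cyclotomic, then \(K\) is a product of factors \(1-t\) and
\(\Phi_d(t)=\prod_{n\mid d}(1-t^n)^{\mu(d/n)}\) with \(d\ge2\). Only
finitely many \(\eps_n\) are nonzero, so \eqref{eq:sigma} applies. The
terms of that sum may have either sign. Nevertheless, suitable partial
sums cannot exceed the total.

\begin{lemma}\label{lem:lower}
Let \(S\) be cyclotomic, and let \(D\) be a set of positive integers
that contains all positive divisors of its elements. Then
\[
 \sum_{n\in D}\eps_nn^2\le\sigma(S).
\]
\end{lemma}
\begin{proof}
Let \(U\) be the set of positive integers outside \(D\). Define \(\psi\)
on \(U\) recursively by
\[
 \sum_{d\in U,\ d\mid n}\psi(d)=n^2\qquad(n\in U).
\]
We claim that \(0<\psi(n)\le n^2\). If this holds for the proper
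divisors of \(n\) in \(U\), then \(\psi(n)\le n^2\) and
\[
 \psi(n)\ge n^2-\sum_{k\ge2}\frac{n^2}{k^2}
        =\Bigl(2-\frac{\pi^2}6\Bigr)n^2>0 .
\]
The claim follows by induction.

A primitive \(d\)-th root of unity is a root of \(K\) of multiplicity
\(M(d)=\sum_{n:\,d\mid n}\eps_n\), so \(M(d)\ge0\). Every multiple of an
element of \(U\) lies in \(U\). Exchanging two finite sums gives
\[
 \sum_{n\in U}\eps_nn^2=\sum_{d\in U}\psi(d)M(d)\ge0 .
\]
Subtracting this from \eqref{eq:sigma} proves the lemma.
\end{proof}

The second moment is essential here, since the induction uses
\(\sum_{k\ge2}k^{-2}<1\).

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
Let \(D\) consist of the positive divisors of \(b_1,\ldots,b_{e-1}\). The
hypothesis, Lemma~\ref{lem:lower} and Theorem~\ref{thm:variance} give
\[
 \sum_{j=1}^{e-1}b_j^2\le\sum_{n\in D}\eps_nn^2\le\sigma(S)
 \le\sum_{j=1}^{e-1}b_j^2 .
\]
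We are in the case of equality of Theorem~\ref{thm:variance}.
\end{proof}

Lemma~\ref{lem:lower} is also a short test for individual semigroups.
Consider \(S=\langle10,15,16,19,22\rangle\), the symmetric example for
which the top-degree power sum of \cite[\S5]{Xing} vanishes. It has
\(22\) gaps with sum \(329\), so \eqref{eq:gaps} gives
\(\sigma(S)=3777\). Its numerator begins
\[
 K(t)=1-t^{30}-t^{32}-t^{35}-t^{38}+O(t^{40}).
\]
For \(D=\{1,\ldots,39\}\) the sum in the lemma is
\(30^2+32^2+35^2+38^2=4593\). This exceeds \(\sigma(S)\), so \(S\) is not
cyclotomic.

\section{Degrees below the first syzygies}\label{sec:koszul}
To apply Theorem~\ref{thm:criterion} we must compute \(\eps_n\) at the
divisors of a Betti element. Write \(H_i(f)\) for the homology of the
Koszul complex on \(f=(f_1,\ldots,f_r)\) over \(R\). The graded module
\(H_1(f)\) consists of the syzygies of the \(f_j\) modulo the trivial
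ones. The first part of the next proof is the usual rigidity argument
for Koszul homology, restricted to a set of degrees.

\begin{lemma}\label{lem:koszul}
Let \(b\in S\) be positive, and suppose that \(H_1(f)_n=0\) for all
\(n\le_S b\). Then \(\eps_n=\beta_n\) for every positive divisor \(n\)
of \(b\).
\end{lemma}
\begin{proof}
The set \(B=\{n\in\Z:n\le_S b\}\) is stable under subtracting elements
of \(S\). We show by induction on \(r\), for any sequence of relations,
that if \(H_1\) vanishes in the degrees in \(B\), then so does \(H_i\)
for every \(i\ge1\). The case \(r=0\) is clear. For
\(f'=(f_1,\ldots,f_{r-1})\) there are exact sequences
\[
 H_i(f')_{n-d_r}\longrightarrow H_i(f')_n\longrightarrow H_i(f)_n
 \longrightarrow H_{i-1}(f')_{n-d_r}.
\]
For \(i=1\) and \(n\in B\) the first map is onto. Since \(n-d_r\in B\)
and all the modules vanish in negative degrees, repeating this gives
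\(H_1(f')_n=0\). By induction \(H_i(f')_n=0\) for all \(i\ge1\) and
\(n\in B\). The same sequences now give \(H_i(f)_n=0\) for \(i\ge2\).

Let \(A\) be the ring of integer power series supported on \(S\). The
set \(J=S\setminus B\) satisfies \(J+S\subset J\) and \(0\notin J\). The
series supported on \(J\) thus form an ideal \(\mathfrak j\) of \(A\),
and \(1+\mathfrak j\) is a multiplicative group. Taking the Euler
characteristic of the Koszul complex in each degree in \(B\) gives
\[
 H_S(t)\equiv\frac{\prod_{j=1}^r(1-t^{d_j})}{\prod_{i=1}^e(1-t^{n_i})}
 \pmod{\mathfrak j}.
\]
All the binomials on the right are units of \(A\). Hence
\(\prod_{n\ge1}(1-t^n)^{\eps_n-\beta_n}\) lies in \(1+\mathfrak j\).

Suppose that \(\eps_n\ne\beta_n\) for some \(n\notin J\), and take the
least such \(n\). The factors of smaller index lie in \(1+\mathfrak j\).
Dividing by them leaves an element of \(1+\mathfrak j\) with a nonzero
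coefficient at \(t^n\), which is impossible. So \(\eps_n=\beta_n\)
outside \(J\). Finally, a divisor of \(b\) that belongs to \(S\) lies in
\(B\), so no divisor of \(b\) lies in \(J\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A complete intersection satisfies \eqref{eq:product} and is therefore
cyclotomic. For the converse, it is enough to show that
\(\eps_n=\beta_n\) for every positive divisor \(n\) of every Betti
element \(b\). Theorem~\ref{thm:criterion} then applies to any \(e-1\)
independent members of \(f_1,\ldots,f_r\).

Suppose that \(b\) has property (a), so that \(\dim(I_S)_b\le2\). Put
\(\mathfrak m=(x_1,\ldots,x_e)\). As \(b\) is a Betti element,
\(\dim(\mathfrak mI_S)_b\le1\). The two terms of each \(f_j\) are
coprime, since a common variable could be divided out of a minimal
generator. Thus \(x^w\) is the greatest common divisor of the terms of
\(x^wf_j\), and different pairs \((w,j)\) give binomials that are not
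proportional. It follows that at most one product \(x^wf_j\) of degree
\(b\) has \(w\ne0\). Those with \(w=0\) are linearly independent modulo
\(\mathfrak mI_S\). Hence the \(f_j\) have no nonzero syzygy of degree
\(b\). They have none of degree \(n\le_S b\) either, because we could
multiply it by a monomial of degree \(b-n\). Lemma~\ref{lem:koszul} now
gives the assertion.

For property (b) we use \cite[Theorems~1.1 and~1.2]{CGHM}, which read as
follows in our notation. The set \(\mathcal E=\{n:\eps_n\ne0\}\) lies in
\(S\) and contains no minimal generator. For \(Y\subset S\), let
\(\mathrm U(Y)\) consist of those \(y\in Y\) for which
\(\{y'\in Y:y'\le_S y\}\) is totally ordered. If \(\mathcal B\) is the
set of Betti elements, then \(\mathrm U(\mathcal B)=\mathrm U(\mathcal
E)\), and \(\eps_n=\beta_n\) on this set.

Now let \(b\in\mathrm U(\mathcal B)\), and let \(n\) divide \(b\). If
\(n\) lies in neither \(\mathcal B\) nor \(\mathcal E\), then
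\(\eps_n=\beta_n=0\). Otherwise \(n\in S\), so \(n\le_S b\). Then \(n\)
belongs to \(\mathrm U(\mathcal B)\) or to \(\mathrm U(\mathcal E)\), and
again \(\eps_n=\beta_n\).
\end{proof}

\section{Gluings and the remaining case}\label{sec:further}
The argument needs only \(e-1\) of the minimal relations. It therefore
restricts every possible counterexample to the conjecture.

\begin{corollary}\label{cor:obstruction}
Let \(S\) be cyclotomic and not a complete intersection. Among any
\(e-1\) independent members of \(f_1,\ldots,f_r\), there is one whose
degree \(b\) has a divisor \(n\) with \(\eps_n<\beta_n\). This \(b\) has
at least four factorizations. In the order \(\le_S\), it lies above two
incomparable Betti elements, and at or above a degree in which
\(H_1(f)\) is nonzero.
\end{corollary}
\begin{proof}
The first assertion follows from Theorem~\ref{thm:criterion}. By the
proof of Theorem~\ref{thm:main}, this \(b\) has neither property (a) nor
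property (b). It also fails the hypothesis of Lemma~\ref{lem:koszul}.
\end{proof}

Recall that \(S=a_1S_1+a_2S_2\) is a \emph{gluing} if \(a_1\in S_2\) and
\(a_2\in S_1\) are coprime and neither is a minimal generator. Its
minimal generators are the scaled generators of \(S_1\) and \(S_2\). A
minimal presentation consists of those of the two factors and one
further relation, and the numerators satisfy
\begin{equation}\label{eq:gluing}
 K_S(t)=(1-t^{a_1a_2})\,K_{S_1}(t^{a_1})\,K_{S_2}(t^{a_2}),
\end{equation}
where \(K_{\N}=1\) \cite[\S2.4]{CGHM}. As in \cite[\S5]{Xing}, the
conjecture therefore passes from the factors to their gluing. It thus
holds for every semigroup built by repeated gluing from \(\N\) and the
semigroups of Theorem~\ref{thm:main}.

Gluing also removes negative exponents. Let \(S\) be cyclotomic with
\(\eps_a<0\). Then \(a\) lies in \(S\) and is not a minimal generator.
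For a prime \(p\nmid a\), the gluing \(pS+a\N\) has numerator
\((1-t^{pa})K(t^p)\) by \eqref{eq:gluing}. It is cyclotomic, and it is a
complete intersection exactly when \(S\) is. The sum of its negative
exponents is closer to zero by one. After finitely many such steps, any
counterexample becomes one whose numerator is a product of binomials
\(1-t^c\). By \eqref{eq:G}, the number of these binomials is one less
than the embedding dimension.

\smallskip
\noindent\textit{Question.}
Suppose that \(K(t)=\prod_{j=1}^{e-1}(1-t^{c_j})\). Must \(S\) have
independent relations of degrees \(c_1,\ldots,c_{e-1}\)?
By Theorem~\ref{thm:criterion} and the reduction above, a positive
answer for all \(e\) is equivalent to the full conjecture.

\section*{Use of AI}
This paper was written by an AI system. No proof depends on a machine
computation, and the proofs have not been formally verified.

\end{document}
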